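\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Amp}{Amp}

\title{\textbf{The uniqueness problem for positive intersection powers of big and movable classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that big and movable classes $\alpha$ are determined by the positive intersection power $\langle\alpha^k\rangle$, $1\leq k\leq n-1$, on all projective $n$-folds if and only if $k=1$ or $k=n-1$. When one of the two classes being compared is nef, uniqueness holds precisely for $k=1$, $n-2$ and $n-1$. All the counterexamples are found on blow-ups of projective space at finitely many points.
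\end{abstract}

\section{Introduction}

Minkowski proved that a convex body with interior points in $\mathbb R^n$ is determined up to translation by its surface area measure. In the 1930s, Aleksandrov, Fenchel and Jessen showed that the $k$-th area measure also determines the body, for each $k$ between $1$ and $n-1$ (see \cite[Section 8.1]{Sch14}). In complex geometry, the corresponding problem is to decide whether a $(1,1)$-class with suitable positivity can be recovered from its $k$-th power.

For nef and big classes the answer is yes in every degree. Indeed, the relation $\alpha^k=\beta^k$ forces equality in all the Khovanskii-Teissier inequalities for $\alpha$ and $\beta$. One then applies the solution of Teissier's proportionality problem, due to Boucksom, Favre and Jonsson \cite{BFJ09} for divisors and to Fu and Xiao \cite{FX19} for transcendental classes.

In the dictionary of Lehmann and Xiao \cite{LX17}, however, convex bodies correspond to big and \emph{movable} classes, and mixed volumes correspond to the positive intersection products of \cite{BFJ09, BEGZ10, BDPP13}. Thus one should ask whether $\alpha\mapsto\langle\alpha^k\rangle$ is injective on big and movable classes. For $k=1$ this is immediate from the divisorial Zariski decomposition \cite{Bou04}. For $k=n-1$ it is the analogue of Minkowski's theorem, which was established on projective manifolds by Lehmann and Xiao \cite{LX19} (see \cite{LX17} for transcendental classes). To our knowledge, the degrees $2\leq k\leq n-2$ have remained undecided.

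In this note we settle all of them. Injectivity fails in each such degree, and $\langle\alpha^k\rangle$ does not even determine $\vol(\alpha)$ up to a factor depending on $n$. For $2\leq k\leq n-3$, one of the two classes can be taken ample. The degree $n-2$ behaves differently: there we prove uniqueness as soon as one class is nef. This part combines the Hodge index inequality with the Monge-Amp\`ere argument of \cite{FX19}, which we adapt to a class that is only movable. The counterexamples use the classical fact that many multiple points can force a linear system to vanish along a linear space. We arrange the points so that this vanishing absorbs almost all of their contribution to $\langle\alpha^k\rangle$.

\section{The main theorem}

We begin with the notions that appear in the statement. Let $X$ be a compact K\"ahler manifold of dimension $n$. For classes in $H^{1,1}(X,\mathbb R)$ we write $\gamma\leq\gamma'$ if $\gamma'-\gamma$ is pseudo-effective. Intersection numbers of nef classes are increasing in each argument for this order. A big class $\alpha$ contains closed positive currents with minimal singularities. Their potentials are locally bounded on the {\sl ample locus} $\Amp(\alpha)$, a dense Zariski open set. The class $\alpha$ is {\sl movable} if these currents have zero generic Lelong number along every prime divisor \cite{Bou04}. Every nef and big class is movable.

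The {\sl positive product} $\langle\alpha_1\cdots\alpha_k\rangle\in H^{k,k}(X,\mathbb R)$ of big classes is the class of the non-pluripolar product of currents with minimal singularities. We use the following facts about a big class $\alpha$. For (P1) and (P2), see \cite[Section 1]{BEGZ10}, \cite[Section 3]{BDPP13} and \cite[Section 2]{BFJ09}.
\begin{enumerate}[(P1)]
\item The positive product is continuous on the big cone, and it is the cup product if all the classes are nef. One has $\langle\alpha^n\rangle=\vol(\alpha)$, and $\langle\alpha\rangle=\alpha$ if $\alpha$ is movable.
\item There are K\"ahler modifications $\mu_j:X_j\to X$ and nef classes $B_j\leq\mu_j^*\alpha$ such that $(\mu_j)_*(B_j^l)\to\langle\alpha^l\rangle$ for all $l$. If $X$ is projective and $\alpha$ is the class of a $\mathbb Q$-divisor, one can take $B_j$ to be $1/m$ times the free part of $|m\alpha|$ on any resolution of its base ideal, where $m=j!$.
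\item The orthogonality relation $\langle\alpha^{n-1}\rangle\cdot\alpha=\vol(\alpha)$ holds.
\end{enumerate}
Property (P3) is proved in \cite{BDPP13, BFJ09} for divisor classes and in \cite{WN19} for all classes on a projective manifold. In general it follows from the transcendental Morse inequality (see the appendix of \cite{WN19}), which is proved in Tosatti's recent preprint \cite{Tos26}. We need that preprint only for non-projective $X$.

\begin{theorem}\label{main}
Let $1\leq k\leq n-1$. Consider the following assertions about an $n$-dimensional compact K\"ahler manifold:
\begin{enumerate}[(A)]
\item if $\alpha,\beta$ are big and movable and $\langle\alpha^k\rangle=\langle\beta^k\rangle$, then $\alpha=\beta$;
\item if $\alpha$ is big and movable, $\beta$ is nef and big, and $\langle\alpha^k\rangle=\beta^k$, then $\alpha=\beta$.
\end{enumerate}
Then:
\begin{enumerate}[(1)]
\item (A) holds on all projective $n$-folds if and only if $k\in\{1,n-1\}$;
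\item (B) holds on all projective $n$-folds if and only if $k\in\{1,n-2,n-1\}$, and in these cases it holds on all compact K\"ahler $n$-folds.
\end{enumerate}
Moreover, for $2\leq k\leq n-2$ and $\varepsilon>0$, some blow-up of $\mathbb P^n$ at finitely many distinct points carries classes $\alpha,\beta$ in the interior of its movable cone with
\[
\langle\alpha^k\rangle=\langle\beta^k\rangle\qquad\text{and}\qquad\vol(\alpha)<\varepsilon\vol(\beta).
\]
If $k\leq n-3$, then $\beta$ can be chosen ample.
\end{theorem}

\begin{proof}
The case $k=1$ is contained in (P1). Assertion (A) for $k=n-1$ on projective manifolds is the theorem of Lehmann and Xiao quoted in the introduction. It remains to prove (B) for $k\geq n-2$ and to construct the examples.

\vskip5pt

We first prove (B) when $e:=n-k$ is $1$ or $2$. Put $s_l=\langle\alpha^l\rangle\cdot\beta^{n-l}$, so that $s_0=\vol(\beta)$ and $s_n=\vol(\alpha)$. Apply the Khovanskii-Teissier inequalities to $B_j$ and $\mu_j^*\beta$ and pass to the limit. This shows that the sequence $(s_l)$ is log-concave and that
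\begin{equation}\label{KT}
s_l^n\geq s_0^{n-l}s_n^l>0 .
\end{equation}
The hypothesis gives $s_k=s_0$. We claim that
\begin{equation}\label{chain}
s_e\leq\alpha^e\cdot\beta^k=\langle\alpha^k\rangle\cdot\alpha^e\leq s_n .
\end{equation}
The middle equality is the hypothesis. If $e=1$, the two inequalities are equalities by (P1) and (P3). Let $e=2$. Since $B_j\leq\mu_j^*\alpha$ and $\beta$ is nef, we have
\[
B_j^2\cdot\mu_j^*\beta^{n-2}\leq B_j\cdot\mu_j^*\alpha\cdot\mu_j^*\beta^{n-2}.
\]
As $(\mu_j)_*B_j\to\langle\alpha\rangle=\alpha$, the first inequality follows. The Hodge index inequality for the nef class $B_j$ reads
\[
(B_j^n)\,(B_j^{n-2}\cdot\mu_j^*\alpha^2)\leq(B_j^{n-1}\cdot\mu_j^*\alpha)^2 .
\]
By (P3) the right-hand side tends to $s_n^2$. This proves the second inequality.

Now \eqref{KT} with $l=k$ gives $s_0\geq s_n$, while \eqref{KT} with $l=e$ and \eqref{chain} give $s_n\geq s_0$. Thus $s_0=s_k=s_n$, and log-concavity forces the whole sequence to be constant. In particular,
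\begin{equation}\label{equal}
\alpha\cdot\beta^{n-1}=\vol(\alpha)=\vol(\beta)=:V .
\end{equation}

To deduce $\alpha=\beta$ we follow the method of \cite{FX19}, using smoothness for only one of the two currents. Let $\Phi$ be a smooth volume form of total mass $V$. By \cite[Theorems A, B and C]{BEGZ10}, there are closed positive currents $T\in\alpha$ and $S\in\beta$ with minimal singularities such that
\[
\langle T^n\rangle=\langle S^n\rangle=\Phi,
\]
and $S$ is a smooth K\"ahler form on $\Amp(\beta)$ because $\beta$ is nef. Set $U=\Amp(\alpha)\cap\Amp(\beta)$. On a coordinate ball in $U$, the mixed Monge-Amp\`ere inequality \cite[Proposition 1.11]{BEGZ10} gives
\[
T\wedge\chi^{n-1}\geq(\Phi/\chi^n)^{1/n}\chi^n
\]
for every positive definite $(1,1)$-form $\chi$ with constant coefficients. Letting $\chi$ run over a countable dense set, we see that the absolutely continuous part of $T$ satisfies $T_{ac}^n\geq\Phi$ almost everywhere. By the inequality of arithmetic and geometric means, $T_{ac}\wedge S^{n-1}\geq\Phi$ almost everywhere, with equality only where $T_{ac}=S$. On the other hand, if $\omega$ is a K\"ahler class, then (P1) and \eqref{equal} give
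\[
\int_U T\wedge S^{n-1}=\langle\alpha\cdot\beta^{n-1}\rangle
=\lim_{t\to0^+}\langle\alpha\rangle\cdot(\beta+t\omega)^{n-1}=V=\int_U\Phi .
\]
Hence the singular part of $T$ vanishes on $U$ and $T_{ac}=S$ there. So $T-S$ is a closed current of order zero supported on the proper analytic set $X\setminus U$. By the support theorem \cite[Chapter III, Section 2]{Dem}, it is a linear combination of currents of integration over prime divisors. Each coefficient is the difference of the generic Lelong numbers of $T$ and $S$ along that divisor, and these vanish since both classes are movable. Therefore $T=S$ and $\alpha=\beta$.

\vskip5pt

We turn to the examples. Let $2\leq k\leq n-2$ and $r=n-3\geq1$. Write the homogeneous coordinates of $\mathbb P^n$ as $x_0,x_1,y_0,y_1,w_1,\dots,w_r$, and set
\[
Z_1=\{x_0=x_1=0\},\qquad Z_2=\{y_0=y_1=0\}.
\]
On the chart $y_0=1$ of $Z_1$ we use the coordinates $(\tau,w)\in\mathbb C\times\mathbb C^r$, where $\tau=y_1$. Take an integer $M>10$, distinct numbers $\tau_1,\dots,\tau_M$, and translates $G_1,\dots,G_M\subset\mathbb C^r$ of the grid $\{0,1,2\}^r$. These data will be specified at the end. Put
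\[
\Gamma_1=\bigcup_{i=1}^M\{\tau_i\}\times G_i\subset Z_1\setminus Z_2 .
\]
Let $\Gamma_2\subset Z_2\setminus Z_1$ be the image of $\Gamma_1$ under the exchange of $x$ and $y$, and let $\Gamma=\Gamma_1\cup\Gamma_2$. Let $X$ be the blow-up of $\mathbb P^n$ at $\Gamma$, with hyperplane class $H$, exceptional divisors $E_p$, and $E=\sum_{p\in\Gamma}E_p$. We define
\[
\alpha=(2+\eta)H-E,\qquad\eta=1/M .
\]
The quadrics $x_iy_j$ span a subsystem of $|2H-E|$ whose base locus is the strict transform of $Z_1\cup Z_2$, which has codimension two. For a small rational $\lambda>0$ we have
\begin{equation}\label{decomp}
\alpha=(1-\lambda)(2H-E)+A,\qquad A=(\eta+2\lambda)H-\lambda E\ \text{ ample}.
\end{equation}
So $\alpha$ lies in the interior of the movable cone.

The estimate of $\langle\alpha^k\rangle$ rests on two lemmas. The first is a special case of the Schwartz-Zippel lemma with multiplicities.

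\begin{lemma}\label{grid} (see \cite{DKSS13})
A nonzero polynomial on $\mathbb C^r$ with multiplicity at least $q$ at every point of a translate of $\{0,1,2\}^r$ has degree at least $3q$.
\end{lemma}

\begin{lemma}\label{force}
Let $m$ be a positive multiple of $M$, and let $F\neq0$ be a form of degree $d=(2+\eta)m$ with multiplicity at least $m$ at every point of $\Gamma$. Then every monomial $x^Iy^Jw^K$ of $F$ satisfies $|I|,|J|\geq(1-10\eta)m$.
\end{lemma}

To prove Lemma \ref{force}, let $\nu$ be the least value of $\min(|I|,|J|)$ over the monomials of $F$. We may assume that $\nu<m$ and, by symmetry, that $\nu=|I_0|$ for an exponent $I_0$ of $x$ occurring in $F$. Let $g(y,w)\neq0$ be the coefficient of $x^{I_0}$. It is a form of degree $d-\nu$ whose monomials have degree at least $\nu$ in $y$. Hence its degree in $w$ is at most $d-2\nu$. Set $y_0=1$ and regard $g$ as a polynomial in $(\tau,w)$. The Taylor expansion of $F$ at a point of $\Gamma_1$ shows that $g$ has multiplicity at least $m-\nu$ there.

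Write $g=(\tau-\tau_i)^{j_i}h_i$ with $h_i(\tau_i,\cdot)\neq0$. The polynomial $h_i(\tau_i,\cdot)$ has degree at most $d-2\nu$ and multiplicity at least $m-\nu-j_i$ at each point of $G_i$. By Lemma \ref{grid},
\[
3(m-\nu-j_i)\leq d-2\nu=2(m-\nu)+\eta m,
\]
that is, $3j_i\geq m-\nu-\eta m$. Since the $\tau_i$ are distinct, $\sum_ij_i\leq\deg g\leq3m$. Thus $M(m-\nu-\eta m)\leq9m$, or $m-\nu\leq10\eta m$. This proves Lemma \ref{force}.

\vskip5pt

Let $m$ be sufficiently divisible. Let $\mu:Y\to X$ be a projective resolution of the base ideals of $|m\alpha|$ and of the pencils $[x_0:x_1]$ and $[y_0:y_1]$. Denote the classes of their free parts by $mB$, $P$ and $Q$ respectively. We keep the letters $H$, $E_p$ and $A$ for the pull-backs to $Y$. The classes $B$, $P$, $Q$, $H$ and $H-E_p$ are nef, and
\[
P^2=Q^2=0,\qquad P\cdot Q\cdot H^{n-2}=P\cdot H^{n-1}=Q\cdot H^{n-1}=H^n=1 .
\]
For $0\leq\nu\leq m$, let $W_\nu$ be the part of degree $d$ of the ideal $(x_0,x_1)^\nu(y_0,y_1)^\nu$. The free part of this linear system is $\nu(P+Q)+(d-2\nu)H$. Since $\Gamma\subset Z_1\cup Z_2$, and by Lemma \ref{force},
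\[
W_m\subset H^0(X,m\alpha)\subset W_{(1-10\eta)m}.
\]
Comparing free parts, we obtain
\begin{equation}\label{sandwich}
P+Q+\eta H\leq B\leq P+Q+21\eta H .
\end{equation}

The classes $H^k$ and $(-E_p)^k$ form a basis of $H^{2k}(X,\mathbb R)$. We have $H\cdot E_p=0$, $E_p\cdot E_q=0$ for $p\neq q$, and $E_p\cdot(-E_p)^{n-1}=1$. Therefore
\begin{equation}\label{expansion}
\langle\alpha^k\rangle=aH^k+\sum_{p\in\Gamma}b_p(-E_p)^k,
\end{equation}
where, by (P2),
\[
a=\lim_m B^k\cdot H^{n-k},\qquad b_p=\lim_m B^k\cdot E_p\cdot(H-E_p)^{n-k-1}.
\]
Since $k\geq2$, the first inequality in \eqref{sandwich} gives
\begin{equation}\label{alower}
a\geq k(k-1)\eta^{k-2}\geq\eta^{k-2}.
\end{equation}
Let $p\in\Gamma_1$. The pencil $[y_0:y_1]$ is regular at $p$, and its member through $p$ shows that $E_p\leq Q$. Using also $H-E_p\leq H$ and \eqref{sandwich}, we get
\begin{equation}\label{bupper}
b_p\leq(P+Q+21\eta H)^k\cdot Q\cdot H^{n-k-1}=k(21\eta)^{k-1}+(21\eta)^k .
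\end{equation}
The same bound holds for $p\in\Gamma_2$ by symmetry.

We also need to know that $b_p>0$. By \eqref{decomp}, there is a divisor $D\in|m(\alpha-A)|$ on $X$ which does not contain $E_p$. Since $|mA|$ is free, the fixed part of $|m\alpha|$ on $Y$ is at most $\mu^*D$. So $B-A$ is the class of an effective $\mathbb Q$-divisor which does not contain the strict transform $E_p'$ of $E_p$. Discarding the other components of the pull-back of $E_p$ and restricting to $E_p'$, we find
\begin{align*}
B^k\cdot E_p\cdot(H-E_p)^{n-k-1}&\geq B^k\cdot E_p'\cdot(H-E_p)^{n-k-1}\\
&\geq A^k\cdot E_p'\cdot(H-E_p)^{n-k-1}=\lambda^k .
\end{align*}
Hence $b_p\geq\lambda^k>0$.

We can now define the second class on $X$:
\[
\beta=a^{1/k}\Bigl(H-\sum_{p\in\Gamma}t_pE_p\Bigr),\qquad t_p=(b_p/a)^{1/k}.
\]
By \eqref{expansion}, \eqref{alower} and \eqref{bupper},
\begin{equation}\label{root}
\beta^k=\langle\alpha^k\rangle\qquad\text{and}\qquad0<t_p\leq C M^{-1/k},
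\end{equation}
where $C=21(k+1)^{1/k}$. It remains to choose the $\tau_i$ and the $G_i$ so that $\beta$ is in the interior of the movable cone and $\langle\beta^k\rangle=\beta^k$. There are two cases.

\vskip5pt

Suppose first that $k\leq n-3$. Let $N$ be a large integer and $M=N^{r+1}=N^{n-2}$. We index the data by $u\in\{1,\dots,N\}^{r+1}$ and take
\[
\tau_u=\sum_{j=1}^{r+1}N^{j-1}u_j,\qquad G_u=(u_1,\dots,u_r)+\{0,1,2\}^r .
\]
The $\tau_u$ are distinct. The functions $w_1,\dots,w_r$ and $\tau-\sum_{j=1}^rN^{j-1}w_j$ are affine coordinates on our chart of $Z_1$, and each of them takes at most $f:=3^rN$ values on $\Gamma_1$. For each coordinate we thus get a product of $f$ linear forms vanishing on $\Gamma_1$. These $n-2$ products, together with $x_0^f$ and $x_1^f$, have finitely many common zeros in $\mathbb P^n$. Given an irreducible curve $R\subset\mathbb P^n$, one of these forms does not vanish identically on $R$, and B\'ezout's theorem yields $\sum_{p\in\Gamma_1}\mult_pR\leq f\deg R$. The same is true for $\Gamma_2$.

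It follows that $H-\sum c_pE_p$ is nef whenever $0\leq c_p\leq1/(2f)$ for all $p$. When all these inequalities are strict, this class is in the interior of the nef cone, hence ample. As $k<n-2$, the bound \eqref{root} gives
\[
0<t_p\leq CN^{-(n-2)/k}<1/(4f)
\]
for large $N$. So $\beta$ is ample, and $\langle\beta^k\rangle=\beta^k$.

\vskip5pt

Suppose next that $k=n-2$. Let the $\tau_i$ be the $M$-th roots of unity, and let $G_i=\{0,1,2\}^r$ for all $i$. Then $\Gamma$ lies on $2\cdot3^r$ lines $\ell$, namely the closures of the sets $\mathbb C\times\{c\}\subset Z_1$ with $c\in\{0,1,2\}^r$, and their images in $Z_2$. Each point of $\Gamma$ is on exactly one of them. Multiplying $x_1$ and $y_1$ by $M$-th roots of unity gives a group of automorphisms of $X$ which fixes $\alpha$ and acts transitively on each set $\Gamma\cap\ell$. Hence $t_p$ takes a single value $t_\ell$ on $\Gamma\cap\ell$. By \eqref{root}, $t:=\sum_\ell t_\ell<1/2$ for large $M$.

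Put $E_\ell=\sum_{p\in\Gamma\cap\ell}E_p$. The base locus of $|H-E_\ell|$ is the strict transform of $\ell$. For small $\delta>0$ we write
\[
a^{-1/k}\beta=(1-\delta)\sum_\ell t_\ell(H-E_\ell)+\Bigl((1-t+\delta t)H-\delta\sum_\ell t_\ell E_\ell\Bigr),
\]
and the last class is ample. So $\beta$ is in the interior of the movable cone, and a current $S\in\beta$ with minimal singularities has locally bounded potentials outside finitely many curves. These curves have codimension $n-1>k$. By \cite[Chapter III, Section 4]{Dem}, the product $S^k$ is therefore a well defined closed positive current in the class $\beta^k$. It has bidimension $(2,2)$, so it puts no mass on the curves. Hence it equals the non-pluripolar product, and $\langle\beta^k\rangle=\beta^k$.

\vskip5pt

In both cases \eqref{root} now gives $\langle\alpha^k\rangle=\langle\beta^k\rangle$. Finally we compare the volumes. The bounds $t_p<1/(4f)$ in the first case and $t<1/2$ in the second show that $H-2\sum t_pE_p$ is pseudo-effective. Thus $\beta\geq\frac12a^{1/k}H$, and by \eqref{alower},
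\[
\vol(\beta)\geq2^{-n}\eta^{\,n-2n/k}.
\]
By \eqref{sandwich} and (P2), we have $\vol(\alpha)\leq(P+Q+21\eta H)^n\leq C'\eta^{n-2}$, where $C'$ depends only on $n$. Consequently
\[
\frac{\vol(\alpha)}{\vol(\beta)}\leq2^nC'M^{-2(n-k)/k},
\]
which is less than $\min(1,\varepsilon)$ for large $M$. In particular $\alpha\neq\beta$. So (A) fails for $2\leq k\leq n-2$ and (B) fails for $2\leq k\leq n-3$, and the theorem is proved.
\end{proof}

\end{document}
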